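\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theoAlph}{Theorem}
\renewcommand{\thetheoAlph}{\Alph{theoAlph}}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Y}{\mathbb Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}

\title{Perfect grids of difference type and characterizations of interpolation and spin $q$-Whittaker polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korotkikh classified, in $n\geq3$ variables and in characteristic zero, the symmetric interpolation polynomials with extra vanishing whose nodes depend on the differences of consecutive parts of a partition. We settle the remaining case $n=2$, where the answer is a five-parameter family of Askey--Wilson type. We then enlarge the problem in two ways. Closing the differences into a cycle gives $n+1$ possible forms of the nodes. We complete the classification for all of them, over any field, and obtain new interpolation polynomials with $q$-Whittaker top terms. Deforming the degree filtration, we characterize the inhomogeneous spin $q$-Whittaker polynomials and their $q\to1$ limit as the only solutions of a two-sided interpolation problem.
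\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\Y^n$ be the set of partitions with at most $n$ parts. A \emph{grid} over a field $\Bbbk$ is a map $\mho:\Y^n\to\Bbbk^n$, and its values are called \emph{nodes}. The grid is \emph{perfect} if there are symmetric polynomials $F_\lambda(x_1,\dots,x_n)$, $\lambda\in\Y^n$, such that
\begin{enumerate}[label=(\roman*)]
\item $\deg F_\lambda\leq|\lambda|$;
\item $F_\lambda(\mho(\mu))=0$ unless $\lambda\subseteq\mu$;
\item $F_\lambda(\mho(\lambda))\neq0$.
\end{enumerate}
Condition (ii) is the extra vanishing property of Knop and Sahi \cite{KS96}. It imposes infinitely many equations on finitely many coefficients.

Okounkov \cite{Ok97} found all perfect grids of the form $(f_1(\lambda_1),\dots,f_n(\lambda_n))$. Apart from two elementary families, they come from the $BC_n$ interpolation Macdonald polynomials of \cite{Ok96} and their limits. Korotkikh \cite{Kor22} discovered perfect grids of a second form,
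\begin{equation}\label{difference}
\mho(\lambda)=\bigl(f_1(\lambda_1-\lambda_2),\ f_2(\lambda_2-\lambda_3),\ \dots,\ f_n(\lambda_n)\bigr).
\end{equation}
He proved \cite[Theorem D]{Kor22} that for $n\geq3$ and $\operatorname{char}\Bbbk=0$ such a grid has either $f_i(k)=c+a_iq^k$ or $f_i(k)=c_i+dk$. The resulting \emph{interpolation $q$-Whittaker} and \emph{interpolation elementary} polynomials are limits of the inhomogeneous spin $q$-Whittaker polynomials of \cite{BK21}.

Korotkikh's theorem does not cover $n=2$, where he reports numerical evidence for further solutions \cite[Remark 6.4]{Kor22}. Nor does it cover the spin $q$-Whittaker polynomials themselves, for which (i) has to be deformed. Later work on these polynomials treats orthogonality \cite{Muc25}, products and positive specializations \cite{GY26}, and Littlewood identities \cite{GK26}. To our knowledge both classification questions have remained open. We address them here, and we also allow nodes of other forms. We do not classify perfect grids of unrestricted form.

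All three main results hold over an arbitrary field.

\subsection{Two variables}
\begin{theoAlph}[Theorem \ref{twoTheo} in the text]\label{A}
The grid $(f_1(\lambda_1-\lambda_2),f_2(\lambda_2))$ is perfect if and only if the values $f_i(k)$, $i=1,2$, $k\geq0$, are pairwise distinct and one of the following holds, with parameters in the algebraic closure of $\Bbbk$:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $f_i(k)=c+a_iq^k+a_i'q^{-k}$, where $a_1a_1'=a_2a_2'$;
\item $f_i(k)=c+d(k+c_i)^2$;
\item $f_1(k)=c+\epsilon^k(c_1+dk)$ and $f_2(k)=c+\epsilon^k(c_2\pm dk)$, where $\epsilon\in\{1,-1\}$.
\end{enumerate}
\end{theoAlph}
Korotkikh's grids are (I) with $a_1'=a_2'=0$, and (III) with $\epsilon=1$ and the sign $+$. In the generic case (I) the top component of $F_\lambda$ is a Macdonald polynomial whose parameter $t$ depends on $\lambda$; see \eqref{explicit}.

\subsection{Cyclic differences}
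Put $\lambda_0=\lambda_{n+1}=0$ and $\delta_i(\lambda)=\lambda_i-\lambda_{i+1}$ for $0\leq i\leq n$. These $n+1$ integers have sum zero, and any $n$ of them determine $\lambda$. A grid is \emph{of type $j$}, where $0\leq j\leq n$, if
$$
\mho(\lambda)=\bigl(f_i(\delta_i(\lambda))\bigr)_{0\leq i\leq n,\ i\neq j}.
$$
Here $f_0$ is defined on $\Z_{\leq0}$ and the other $f_i$ on $\Z_{\geq0}$. Type $0$ is the form \eqref{difference}.

\begin{theoAlph}[Theorem \ref{cyclicClass} in the text]
Let $n\geq3$. A grid of type $j$ is perfect if and only if no two of its nodes differ by a permutation of coordinates, and either
$$
f_i(k)=c+a_iq^k\ \text{ for all }i,\qquad\text{or}\qquad j\leq1\ \text{ and }\ f_i(k)=c_i+dk\ \text{ for all }i.
$$
\end{theoAlph}
For $n=2$, type $1$ is Okounkov's form, and types $0$ and $2$ are treated in Theorem \ref{twoTheo}. So the list is complete for all $n\geq2$ and all $j$. The multiplicative grids of the $n+1$ types are specializations of a single perfect grid with parameters $q,a_0,\dots,a_n$, constructed in Theorem \ref{cyclicTheo}. Okounkov's exceptional two-variable grid, with coordinates $c+a_0q^{-\lambda_1}$ and $c+a_2q^{\lambda_2}$, is one of these specializations.

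\subsection{Spin $q$-Whittaker polynomials}
Given sequences $b_1,\dots,b_n:\Z_{\geq0}\to\Bbbk$, set
$$
G_\mu=\prod_{i=1}^n\prod_{r=1}^n\prod_{k=0}^{\delta_r(\mu)-1}(x_i-b_r(k)).
$$
We call a grid \emph{$b$-perfect} if (ii) and (iii) hold for some $F_\lambda\in\operatorname{span}\{G_\mu:|\mu|\leq|\lambda|\}$. We call it \emph{strongly $b$-perfect} if one can take $F_\lambda\in\operatorname{span}\{G_\mu:\mu\subseteq\lambda\}$. The latter notion is in the spirit of the perfect bigrids of Rains \cite{Rai04}. For generic $f_i(k)=a_iq^k$ and $b_r(k)=b_r(0)q^{-k}$, the spin $q$-Whittaker polynomials have both properties \cite[Proposition 5.10, Theorem 5.12 and its proof]{Kor22}. We prove a converse.

\begin{theoAlph}[Theorem \ref{spinTheo} in the text]
Let $\mho$ have the form \eqref{difference}, and let all the values $f_i(k)$, $b_r(k)$ be distinct.
\begin{enumerate}
\item If $n\geq3$ and $\mho$ is $b$-perfect, then there is an invertible affine map $\phi$ of $\Bbbk$ such that $f_i(k)=\phi^k(f_i(0))$ for all $i$ and $b_1(k)=\phi^{-k}(b_1(0))$.
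\item For $n\geq2$, the grid is strongly $b$-perfect if and only if there is such a map with $f_i(k)=\phi^k(f_i(0))$ for all $i$ and $b_r(k)=\phi^{-k}(b_r(0))$ for all $r<n$.
\end{enumerate}
\end{theoAlph}
The spans above do not depend on $b_n$. Up to a shift of the variables, a dilation $\phi$ gives the spin $q$-Whittaker polynomials, and a translation gives their $q\to1$ limit. In part (1) we do not determine the admissible sequences $b_2,\dots,b_{n-1}$.

\subsection{Layout of the paper}
Section \ref{general} reduces the problem to symmetric polynomials vanishing on a lattice simplex. Section \ref{two} shows that pairs of the sequences $f_i$ run along a common conic, which settles $n=2$. In Section \ref{cyclic} we construct the cyclic grids and prove that for $n\geq3$ the conic must contain a line. Section \ref{spin} treats the deformed filtrations.

\subsection{Notation}
We write $\Lambda^n$ for the ring of symmetric polynomials in $n$ variables, $\Lambda^n_{\leq d}$ for its part of degree at most $d$, and $e_k$ for the elementary symmetric polynomials. We set $H_z=\prod_i(x_i-z)$. The partition with $r$ parts equal to $k$ is $k^r$. Two nodes \emph{coincide} if they differ by a permutation of coordinates, and are \emph{distinct} otherwise. As usual $(x;q)_k=\prod_{r=0}^{k-1}(1-xq^r)$, and $p[x,y]=(p(x)-p(y))/(x-y)$ for a polynomial $p$. Statement numbers from \cite{Kor22} refer to its arXiv version.

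\section{General properties of grids}\label{general}

\subsection{Non-degeneracy and shifts}
A grid is \emph{non-degenerate} if, for every $d$, the only element of $\Lambda^n_{\leq d}$ vanishing at all $\mho(\mu)$ with $|\mu|\leq d$ is zero. For a perfect grid the matrix $(F_\lambda(\mho(\mu)))$ is triangular with nonzero diagonal. Hence the $F_\lambda$ with $|\lambda|\leq d$ form a basis of $\Lambda^n_{\leq d}$, the grid is non-degenerate, and its nodes are distinct. Conversely, a non-degenerate grid is perfect as soon as
\begin{equation}\label{closed}
\text{for every $\lambda$, some nonzero element of $\Lambda^n_{\leq|\lambda|}$ vanishes at all $\mho(\mu)$ with $\mu\not\supseteq\lambda$.}
\end{equation}

Condition \eqref{closed} says that the maximal minors of certain evaluation matrices are zero. So if the nodes are integer Laurent polynomials in some parameters and \eqref{closed} holds for generic complex values, then it holds for all values in any field. We refer to this argument as \emph{specialization}.

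The next lemma is known for the two forms studied in \cite{Ok97} and \cite{Kor22}. It needs no assumption on the form.

\begin{lem}\label{shift}
If $\mho$ is perfect, then so is $\mho^s(\lambda)=\mho(\lambda+s^n)$ for every $s\geq0$. A nonzero element of $\Lambda^n_{\leq n}$ that vanishes at all nodes with $\lambda_n=0$ vanishes at no other node.
\end{lem}
\begin{proof}
Let $J\subset\Lambda^n_{\leq d}$ consist of the polynomials vanishing at all nodes with $\mu_n=0$. It contains the $F_\lambda$ with $\lambda_n>0$ and $|\lambda|\leq d$. By triangularity it contains no nonzero combination of the other $F_\lambda$. Thus $\dim J=\dim\Lambda^n_{\leq d-n}$, and therefore $J=F_{1^n}\Lambda^n_{\leq d-n}$. In particular $F_{\lambda+1^n}=F_{1^n}F'_\lambda$ with $\deg F'_\lambda\leq|\lambda|$. By (iii), $F_{1^n}$ is nonzero at every node $\mho(\lambda+1^n)$. Hence the $F'_\lambda$ satisfy (i)--(iii) for $\mho^1$. The case $d=n$ gives the second claim.
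\end{proof}

\subsection{Polynomials vanishing on a simplex}
For a sequence $g=(g_0,\dots,g_{m-1})$ put
$$
\varphi^g_k(x)=\prod_{r<k}(x-g_r),\qquad S^g=g_0+\dots+g_{m-1}.
$$
The \emph{simplex} of $n$ such sequences $g^1,\dots,g^n$ consists of the points $(g^1_{k_1},\dots,g^n_{k_n})$ with $k_1+\dots+k_n<m$.

\begin{lem}\label{simplex}
Let $m,n\geq2$, and let each $g^i$ have distinct entries. Suppose that $0\neq F\in\Lambda^n_{\leq m}$ vanishes on the simplex. Let $\kappa_k$ be the coefficient of $x^k$ in $F$, and set $\kappa=\kappa_{(m,0,\dots,0)}$, $\kappa'=\kappa_{(m-1,1,0,\dots,0)}$.
\begin{enumerate}
\item We have $F=\sum_{|k|=m}\kappa_k\prod_i\varphi^{g^i}_{k_i}(x_i)$.
\item Any two of the sequences, $g$ and $h$, satisfy $\kappa(S^g-S^h)=\kappa'(g_0-h_0)$. If $\kappa\neq0$, they also satisfy
\begin{equation}\label{Em}
(S^g-S^h)\,\varphi^h_{m-1}(g_0)=(g_0-h_0)\,\varphi^h_m[g_0,g_1].
\end{equation}
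\item If some $g^i_0$ is not among the first $m-1$ entries of any other sequence, then $\kappa\neq0$.
\item If $\kappa\neq0$ and the points of the simplex are distinct, then $g^1_0,\dots,g^n_0$ are distinct.
\end{enumerate}
\end{lem}
\begin{proof}
The products $\prod_i\varphi^{g^i}_{k_i}(x_i)$ with $|k|\leq m$ form a basis of all polynomials of degree at most $m$. The product indexed by $k$ vanishes at the point indexed by $k'$ unless $k\leq k'$ entrywise, and is nonzero there if $k=k'$. This proves (1). It also shows that no nonzero polynomial of degree less than $m$ vanishes on the simplex.

For (2), fix the variables attached to the other sequences at their first entries. We get a symmetric polynomial
$$
G(x,y)=\sum_{k=0}^m\kappa_{(k,m-k)}\varphi^g_k(x)\varphi^h_{m-k}(y).
$$
The equality $G(g_0,x)=G(x,g_0)$ reads
\begin{equation}\label{connection}
\kappa\,\varphi^h_m(x)=\sum_{k=0}^m\kappa_{(k,m-k)}\,\varphi^h_{m-k}(g_0)\,\varphi^g_k(x).
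\end{equation}
The coefficient of $x^{m-1}$ gives the first identity. The divided difference at $g_0,g_1$ gives $\kappa\varphi^h_m[g_0,g_1]=\kappa'\varphi^h_{m-1}(g_0)$. Together they imply \eqref{Em}.

For (3), suppose $\kappa=0$. Let $r\geq2$ be the least number of nonzero entries of an index $k$ with $|k|=m$ and $\kappa_k\neq0$. Keep $r$ variables, including $x_i$, and fix the others at their first entries. By (1) and the symmetry of the $\kappa_k$, the result is nonzero and divisible by $x_i-g^i_0$. Being symmetric, it is divisible by $\prod_t(x_t-g^i_0)$, the product over the kept variables. By hypothesis this product is nonzero at the points with $k_i\geq1$. These points form a simplex of sequences of length $m-1$. The quotient vanishes on it and has degree at most $m-2$, so it is zero, a contradiction.

For (4), if $g_0=h_0$ then \eqref{connection} gives $\varphi^h_m=\varphi^g_m$. So $g_1=h_k$ for some $k\geq1$, and the points with coordinates $(g_1,h_0)$ and $(g_0,h_k)$ coincide.
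\end{proof}

For $m\geq3$, identity \eqref{Em} is an affine equation for the last entry $g_{m-1}$, with leading coefficient $\varphi^h_{m-1}(g_0)$. For $m=3$ and $g_0\neq h_0$ it simplifies to
\begin{equation}\label{E3}
(g_0-h_1)(g_2-h_1)=(g_1-h_0)(g_1-h_2).
\end{equation}
This relation appears in \cite[Lemma 6.14]{Kor22}; compare \cite[Proposition 5.6]{Ok97}.

\subsection{Grids of type $j$}
Let $n\geq2$ and let $\mho$ have type $j$. An index $i\neq j$ is \emph{inner} if $0<i<n$, and \emph{outer} otherwise. For $s\geq0$ and $m\geq1$, the \emph{window} $(s,m)$ consists of the sequences
$$
g^0_k=f_0(k+1-m-s),\qquad g^i_k=f_i(k)\quad(0<i<n),\qquad g^n_k=f_n(s+k),\qquad 0\leq k<m,
$$
with the one labelled $j$ left out. The integers $s+m-1-\mu_1,\ \delta_1(\mu),\dots,\delta_{n-1}(\mu),\ \mu_n-s$ have sum $m-1$. So the simplex of the window consists exactly of the nodes $\mho(\mu)$ with $\mu_n\geq s$ and $\mu_1<s+m$.

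\begin{lem}\label{window}
Let $\mho$ be perfect of type $j$. Then each $f_i$ is injective, and for $m\geq2$ Lemma \ref{simplex} applies to the window $(s,m)$, with $F$ the polynomial $F_{(m)}$ of $\mho^s$. Moreover:
\begin{enumerate}
\item if $j\neq n$, then $\kappa\neq0$ in every such window, and $f_n$ shares no value with an inner $f_i$;
\item if $j=n$, then for each $m$ we have $\kappa\neq0$ for all large $s$.
\end{enumerate}
\end{lem}
\begin{proof}
Any two admissible values of $\delta_i$ are attained by partitions that agree in every $\delta_t$ with $t\neq i,j$. Since the nodes are distinct, $f_i$ is injective. The polynomial $F$ vanishes on the simplex by Lemma \ref{shift}.

If $j\neq n$, then $H_{f_n(s)}$ vanishes at the nodes with $\mu_n=s$. By Lemma \ref{shift} applied to $\mho^s$, the value $f_n(s)$ is not a coordinate of any node with $\mu_n>s$. This gives the second claim of (1), as well as the hypothesis of Lemma \ref{simplex}(3) for $g^n$. If $j=n$, that hypothesis holds for $g^0$ when $s$ is large, because $f_0$ is injective.
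\end{proof}

The following criterion is proved by the induction of Sahi \cite{S94}. For $j=0$ it is \cite[Proposition 6.10]{Kor22}.

\begin{lem}\label{nondeg}
Let $j\leq1$, and let the values $f_i(k)$ with $i\geq1$ be distinct. If $j=1$, assume also that $f_0$ is injective and that $f_0(-s)\neq f_i(k)$ whenever $i\geq2$ and $s>k$. Then $\mho$ is non-degenerate.
\end{lem}
\begin{proof}
We use induction on $n+d$, the cases $n=1$ and $d=0$ being clear. Let $F\in\Lambda^n_{\leq d}$ vanish at the nodes with $|\mu|\leq d$. The nodes with $\mu_n=0$ have $x_n=f_n(0)$, and their other coordinates form a grid in $n-1$ variables satisfying the same hypotheses. So $F$ vanishes identically at $x_n=f_n(0)$, and $F=H_{f_n(0)}F'$. The first factor is nonzero at the nodes with $\mu_n>0$. Hence $F'$, of degree at most $d-n$, vanishes at $\mho^1(\mu)$ for $|\mu|\leq d-n$. The grid $\mho^1$ also satisfies the hypotheses, so $F'=0$.
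\end{proof}

\section{Askey--Wilson pairs and the case $n=2$}\label{two}

\subsection{Askey--Wilson pairs}
Following Terwilliger \cite[Section 8]{Ter01}, we call a sequence $h$ \emph{$(\beta,\gamma)$-recurrent} if $h_{k-1}+h_{k+1}=\beta h_k+\gamma$ for all $k$. Such a sequence extends uniquely to all of $\Z$. Put
$$
Q(x,y)=x^2-\beta xy+y^2-\gamma(x+y).
$$
The recurrence shows that
$$
\varrho(h):=Q(h_k,h_{k+1})=h_k^2-\gamma h_k-h_{k-1}h_{k+1}
$$
does not depend on $k$. An infinite recurrent sequence with distinct terms determines $\beta$, $\gamma$ and $\varrho$.

Two sequences form an \emph{Askey--Wilson pair} if they are $(\beta,\gamma)$-recurrent for the same $\beta,\gamma$ and have the same $\varrho$. This property survives shifting or reversing either sequence. Any two $(\beta,\gamma)$-recurrent sequences satisfy
\begin{equation}\label{rho}
(g_0-h_1)(g_2-h_1)-(g_1-h_0)(g_1-h_2)=\varrho(h)-\varrho(g).
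\end{equation}

The recurrence is solved as follows.
\begin{itemize}
\item If $\beta=q+q^{-1}\neq\pm2$, then $h_k=c+aq^k+a'q^{-k}$ with $c=\gamma/(2-\beta)$. Here $\varrho$ equals $-(q-q^{-1})^2aa'$ plus a function of $\beta,\gamma$.
\item If $\beta=\pm2$ and $\operatorname{char}\Bbbk>0$, every solution is periodic.
\item If $\operatorname{char}\Bbbk=0$, $\beta=2$ and $\gamma\neq0$, then $h_k=c+\frac\gamma2(k+c')^2$ and $\varrho=-2\gamma c-\gamma^2/4$.
\item In the remaining cases $h_k=\gamma/4+(\beta/2)^k(c'+dk)$ and $\varrho=d^2-\gamma^2/4$.
\end{itemize}
Thus two infinite sequences, each with distinct terms, form an Askey--Wilson pair exactly when they have one of the forms (I)--(III) of Theorem \ref{A}.

\begin{prop}\label{existence}
Let $g,h$ be an Askey--Wilson pair over any field.
\begin{enumerate}
\item For each $m\geq1$, some nonzero element of $\Lambda^2_{\leq m}$ vanishes at all $(g_k,h_l)$ with $k,l\geq0$ and $k+l<m$.
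\item Some nonzero element of $\Lambda^2_{\leq2}$ vanishes at all $(g_k,h_k)$, $k\geq0$.
\item Identity \eqref{Em} holds for every $m\geq2$.
\end{enumerate}
\end{prop}
\begin{proof}
Each claim says that certain integer polynomials in $\beta,\gamma,g_0,g_1,h_0,h_1$ vanish on the hypersurface $Q(g_0,g_1)-Q(h_0,h_1)=0$. Its equation is primitive. It is also irreducible over $\mathbb C$, being linear in $\gamma$ with coprime coefficients. By Gauss's lemma it suffices to check the claims on a Zariski dense set of complex points. After an affine change of the variable we may therefore take
$$
g_k=[aq^k],\qquad h_k=[bq^k],\qquad\text{where }[z]=z+z^{-1}
$$
and $a,b,q$ are generic.

For generic $b,q,t$ the grid $([btq^{\lambda_1}],[bq^{\lambda_2}])$ is perfect, and the top components of its polynomials are the Macdonald polynomials $P_\lambda(x_1,x_2;q,t)$ \cite{Ok96}, \cite[Section 3.4]{Ok97}. Take $t=q^{1-m}/(ab)$, so that $[btq^{\lambda_1}]=g_{m-1-\lambda_1}$. The polynomial with index $(m)$ vanishes at the nodes with $\lambda_2\leq\lambda_1<m$, and these are the points in (1). For (2) take $x_1^2+x_2^2-[a/b]x_1x_2+[a/b]^2-4$. Finally, (3) follows from (1) and Lemma \ref{simplex}(2),(3).
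\end{proof}

\subsection{Sequences of a perfect grid}
The next statement holds for every $n\geq2$.

\begin{prop}\label{pairs}
Let $\mho$ be perfect of type $j$. Let $g_k=f_i(k)$ for an inner index $i$. Let either $j\neq n$ and $h_s=f_n(s)$, or $j\neq0$ and $h_s=f_0(-s)$. Then $g$ and $(h_s)_{s\geq s_0}$ form an Askey--Wilson pair for some $s_0$. One can take $s_0=0$ if $h=f_n$, and also if $n=j=2$.
\end{prop}
\begin{proof}
By Lemma \ref{window} we can choose $s_0$ so that, for $s\geq s_0$, we have $h_s\notin\{g_0,g_1\}$ and $\kappa\neq0$ in the window $(s,3)$. If $h=f_n$, then $s_0=0$ works. Relation \eqref{E3} is unchanged when $h$ is reversed, so in both cases
\begin{equation}\label{step}
(g_0-h_{s+1})(g_2-h_{s+1})=(g_1-h_s)(g_1-h_{s+2}),\qquad s\geq s_0.
\end{equation}

Since $g_1\neq h_{s_0+1}$, there are $\beta,\gamma$ for which both $(g_0,g_1,g_2)$ and $(h_{s_0},h_{s_0+1},h_{s_0+2})$ are $(\beta,\gamma)$-recurrent. Extend these triples to recurrent sequences $g^*$ and $h^*$ on $\Z$. By \eqref{rho} they form an Askey--Wilson pair and satisfy \eqref{step} for all $s$. As $g_1\neq h_s$, equation \eqref{step} determines $h_{s+2}$. Hence $h_s=h_s^*$ for $s\geq s_0$.

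Suppose $g_k=g_k^*$ for $k\leq m-2$, where $m\geq4$. Choose $s\geq s_0$ so large that $\kappa\neq0$ in the window $(s,m)$ and $g_0\notin\{h_s,\dots,h_{s+m-1}\}$. Then \eqref{Em}, written for $g$ and the part of $h$ in this window, determines $g_{m-1}$. By Proposition \ref{existence}(3) it is also satisfied by $g^*$. By induction $g=g^*$.

It remains to treat $n=j=2$, where the nodes are $(h_N,g_k)$ with $k\leq N$. Suppose $h_t=h_t^*$ for all $t>s$. We claim that
$$
h_{s+m-1}\notin\{g_0,\dots,g_{m-2}\}\qquad\text{for }m=3\text{ or }m=4.
$$
Otherwise $h_{s+2}=g_k$ and $h_{s+3}=g_{k'}$ with $k,k'\leq2$, and the nodes $(h_{s+2},g_{k'})$ and $(h_{s+3},g_k)$ coincide. For such an $m$, Lemma \ref{simplex}(3) gives $\kappa\neq0$ in the window $(s,m)$. Identity \eqref{Em}, with $(h_{s+m-1},\dots,h_s)$ as the first sequence, then determines $h_s$. So $h_s=h_s^*$, and descending induction finishes the proof.
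\end{proof}

\subsection{The classification for $n=2$}

\begin{theo}\label{twoTheo}
Let $n=2$.
\begin{enumerate}
\item A grid of type $0$ is perfect if and only if $f_1,f_2$ form an Askey--Wilson pair and all values $f_i(k)$ are distinct.
\item A grid of type $2$ is perfect if and only if it is non-degenerate and $f_0,f_1$ form an Askey--Wilson pair.
\end{enumerate}
\end{theo}
\begin{proof}
The conditions are necessary by Lemma \ref{window} and Proposition \ref{pairs}. Conversely, in (1) the grid is non-degenerate by Lemma \ref{nondeg}, so in both cases we only need \eqref{closed}.

For each $s$ there is a nonzero $C_s\in\Lambda^2_{\leq2}$ vanishing at the nodes with $\mu_2=s$. For type $0$ take $H_{f_2(s)}$. For type $2$ apply Proposition \ref{existence}(2) to the sequences $f_0(-s-k)$ and $f_1(k)$.

Let $\lambda=(l+m,l)$. Let $F$ be the polynomial that Proposition \ref{existence}(1) attaches to the window $(l,m)$, with $F=1$ if $m=0$. A partition $\mu\not\supseteq\lambda$ has either $\mu_2<l$, or $\mu_2\geq l$ and $\mu_1<l+m$. So $C_0\cdots C_{l-1}F$ satisfies \eqref{closed}.
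\end{proof}

Part (1) is Theorem \ref{A}. The proof also gives the polynomials. Let $f_i(k)=[a_iq^k]$ with generic parameters, and put $m=\lambda_1-\lambda_2$ and $t=q^{1-\lambda_1}/(a_1a_2)$. Lemma \ref{simplex}(1) and the formula for one-row Macdonald polynomials \cite[VI.4]{Mac95} give
\begin{equation}\label{explicit}
F_\lambda=\prod_{s<\lambda_2}H_{f_2(s)}\ \sum_{k=0}^m\frac{(t;q)_k(t;q)_{m-k}}{(q;q)_k(q;q)_{m-k}}\prod_{r<k}\bigl(x_1-f_1(r)\bigr)\prod_{r<m-k}\bigl(x_2-f_2(\lambda_2+r)\bigr).
\end{equation}

\section{Cyclic grids and the case $n\geq3$}\label{cyclic}

\subsection{Cyclic interpolation $q$-Whittaker polynomials}
Let $P_\nu$ denote the $q$-Whittaker polynomial $P_\nu(x;q,0)$. At $t=0$ the Pieri rule \cite[VI.6]{Mac95} reads
\begin{equation}\label{pieri}
e_kP_\nu=\sum_{|I|=k}\ \prod_{\substack{i\in I,\ i>1\\ i-1\notin I}}(1-q^{\nu_{i-1}-\nu_i})\ P_{\nu+\mathbf 1_I},
\end{equation}
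where $\mathbf 1_I$ adds one box to each row in $I$.

We use the following result \cite[Propositions 5.13 and 5.14]{Kor22}. For independent variables $q,\alpha_1,\dots,\alpha_N$, the grid $x(\nu)=(\alpha_iq^{\delta_i(\nu)})_{1\leq i\leq N}$ is perfect, and its polynomials $W_\nu$ can be normalized to have top component $P_\nu$. By the branching rule given there, their coefficients lie in the ring $\mathcal R$ obtained from $\Z[q,\alpha_1,\dots,\alpha_N]$ by inverting all $1-q^k$, $k\geq1$.

As in \cite[Section 5]{KS96}, extra vanishing implies that for every symmetric $G$
\begin{equation}\label{triangular}
GW_\nu\in G(x(\nu))\,W_\nu+\operatorname{span}\{W_{\nu'}:\nu'\supsetneq\nu\}.
\end{equation}
Indeed, evaluate the expansion of $GW_\nu$ at $x(\nu')$ for a minimal $\nu'$ occurring in it, and then at $x(\nu)$. The $W_\nu$ form a basis over $\mathcal R$. So \eqref{triangular} remains true for any values of the parameters in $\Bbbk$ with $q$ not a root of unity, including values with some $\alpha_i=0$.

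\begin{theo}\label{cyclicTheo}
Let $a_0,\dots,a_n\in\Bbbk$, and let $q\in\Bbbk^\times$ not be a root of unity. Define a grid over the algebraic closure of $\Bbbk$ by
$$
e_k(\mho(\lambda))=e_k\bigl(a_0q^{\delta_0(\lambda)},a_1q^{\delta_1(\lambda)},\dots,a_nq^{\delta_n(\lambda)}\bigr),\qquad1\leq k\leq n.
$$
If its nodes are distinct, then it is perfect, and $F_\lambda$ can be normalized to have top component $P_\lambda$.
\end{theo}
\begin{proof}
Fix $M\geq0$. Take $N=n+1$ and $(\alpha_1,\dots,\alpha_N)=(a_0q^{-M},a_1,\dots,a_n)$. For $\nu=(M,\lambda_1,\dots,\lambda_n)$, which we write as $(M,\lambda)$, we get $x(\nu)=(a_iq^{\delta_i(\lambda)})_{0\leq i\leq n}$. Embed $\Lambda^n$ in $\Lambda^{n+1}$ by $e_k\mapsto e_k$. By \eqref{triangular},
$$
V=\operatorname{span}\{W_\nu:\nu_1\geq M\}\big/\operatorname{span}\{W_\nu:\nu_1>M\}
$$
is a $\Lambda^n$-module. It has the basis
$$
v_\lambda=W_{(M,\lambda)}\prod_{r=0}^{\lambda_1-1}(1-q^{M-r}),\qquad\lambda\in\Y^n,\ \lambda_1\leq M.
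$$
An element $G\in\Lambda^n$ acts triangularly with respect to inclusion, with diagonal entries $G(\mho(\lambda))$.

The vector $e_kv_\lambda$ involves only $v_\mu$ with $|\mu|\leq|\lambda|+k$. Its terms of maximal size are given by \eqref{pieri} for $\nu=(M,\lambda)$ and $1\notin I$. The factor $1-q^{M-\lambda_1}$, which occurs when $2\in I$, is absorbed by the normalization of $v_\lambda$. What remains is the Pieri rule for $e_kP_\lambda$ in $n$ variables, with the partitions of first part greater than $M$ discarded. Consequently, for $|\lambda|\leq M$, the vector $P_\lambda v_\varnothing$ equals $v_\lambda$ plus terms of smaller size. So there are polynomials
$$
F^M_\lambda=P_\lambda+\text{lower degree terms}\qquad\text{with}\qquad F^M_\lambda v_\varnothing=v_\lambda,\qquad|\lambda|\leq M.
$$

For $|\mu|\leq M$ consider the quotient module $V_\mu=V/\operatorname{span}\{v_\lambda:\lambda\not\subseteq\mu\}$. It is generated by $v_\varnothing$. If $\lambda\not\subseteq\mu$, then $F^M_\lambda$ kills this generator, so it acts on $V_\mu$ by zero. In particular its diagonal entry $F^M_\lambda(\mho(\mu))$ is zero.

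Since the nodes are distinct, $V_\lambda$ is a direct sum of one-dimensional modules, with characters given by the nodes $\mho(\mu)$, $\mu\subseteq\lambda$. The polynomial $F^M_\lambda$ acts on $V_\lambda$ nontrivially, and it vanishes at these nodes for $\mu\neq\lambda$. Hence $F^M_\lambda(\mho(\lambda))\neq0$.

As $M$ is arbitrary, the grid is non-degenerate. The differences $F_\lambda^M-F_\lambda^{M'}$ have degree less than $|\lambda|$ and vanish at all nodes of size less than $|\lambda|$. So $F^M_\lambda$ does not depend on $M\geq|\lambda|$, and it satisfies (i)--(iii).
\end{proof}

When $a_j=0$, this is the grid of type $j$ with $f_i(k)=a_iq^k$. For $j=0$ we recover Korotkikh's polynomials.

\subsection{The classification for $n\geq3$}

\begin{theo}\label{cyclicClass}
Let $n\geq3$. A grid of type $j$ is perfect if and only if $f_i(k)=\phi^k(a_i)$ for some $a_i\in\Bbbk$, $i\neq j$, and an invertible affine map $\phi$ such that:
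\begin{enumerate}[label=\textup{(\alph*)}]
\item no $a_i$ is periodic under $\phi$, the $a_i$ with $i\geq1$ lie in different orbits, and, if $j\neq0$, we have $a_0\neq\phi^r(a_i)$ for all $r\geq1$ and $i\geq1$;
\item if $j\geq2$, then $\phi$ is not a translation.
\end{enumerate}
For a grid with $f_i(k)=\phi^k(a_i)$, condition \textup{(a)} is equivalent to the nodes being distinct.
\end{theo}
\begin{proof}
\textbf{Step 1: condition (a).} If $a_i$ is periodic, then $f_i$ is not injective and two nodes coincide. Suppose $a_i=\phi^r(a_{i'})$ with $r\geq0$ and distinct $i,i'\geq1$. Then the nodes with $(\delta_i,\delta_{i'})=(0,r+1)$ and $(1,r)$, and with the other $\delta_t$ equal, coincide. If $a_0=\phi^r(a_i)$ with $r\geq1$, then the nodes of $\varnothing$ and $r^i$ coincide.

Conversely, assume (a) and let the nodes of $\lambda\neq\mu$ coincide. The permutation matching their coordinates is nontrivial and preserves orbits, so it exchanges $0$ with some $i$. Then $a_0=\phi^r(a_i)$ with $r=\lambda_1+\delta_i(\mu)=\mu_1+\delta_i(\lambda)$. By (a) we have $r\leq0$, which forces $\lambda=\mu=\varnothing$, a contradiction.

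\textbf{Step 2: sufficiency.} Suppose $\phi$ is not a translation. After shifting all variables by its fixed point we have $\phi(x)=qx$, and $q$ is not a root of unity by (a). The grid is perfect by Theorem \ref{cyclicTheo} with $a_j=0$.

By specialization, \eqref{closed} therefore holds for every invertible affine $\phi$ and all $a_i$. If $\phi$ is a translation and $j\leq1$, then (a) implies the hypotheses of Lemma \ref{nondeg}. So the grid is perfect in this case too.

\textbf{Step 3: necessity.} Let $\mho$ be perfect. Since $n\geq3$, there are both inner and outer indices. By Proposition \ref{pairs}, the sequences $f_i$ with $i\geq1$ and a tail of $f_0$ (if $j\neq0$) are recurrent with the same $\beta,\gamma,\varrho$.

Consider the window $(s,2)$ for large $s$, so that $\kappa\neq0$. By Lemma \ref{simplex}(2),(4), the $n$ points $(g^t_0,g^t_1)$ are distinct and lie on a non-vertical line. They also lie on the conic $Q(x,y)=\varrho$. As $n\geq3$, the line is contained in the conic. For an inner index $i$ the line passes through $(f_i(0),f_i(1))$, and at this point
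$$
\partial Q/\partial x=2f_i(0)-\beta f_i(1)-\gamma=f_i(0)-f_i(2)\neq0.
$$
So the point is smooth, and the line is the tangent there. In particular the line does not depend on $s$. Write it as $y=\phi(x)$.

A tail of each outer sequence thus satisfies $f_t(k+1)=\phi(f_t(k))$. Since $f_t$ is injective, $\phi(x)=qx+r$ with $q\neq0$. All orbits of $\phi$ are recurrent with parameters $(q+q^{-1},r-rq^{-1})$, and these must equal $(\beta,\gamma)$. Each $f_t$ with $t\geq1$ obeys this recurrence and has two consecutive terms related by $\phi$. Hence it is an orbit of $\phi$.

If $j\neq0$, we still need the initial terms of $f_0$. There are two indices $t,t'\geq1$ with $g^t_0\neq g^{t'}_0$ in every window $(s,2)$. For $j\neq n$ take $n$ and an inner index, by Lemma \ref{window}(1). For $j=n$ take two inner indices, whose first entries were shown above to differ. For $m=2$ we have $(\kappa,\kappa')\neq(0,0)$, so Lemma \ref{simplex}(2) gives $\kappa\neq0$ for every $s$. The points $(g^i_0,g^i_1)$ are then collinear, and two different ones among them lie on the graph of $\phi$. Hence $f_0(-s)=\phi(f_0(-s-1))$ for all $s\geq0$.

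Condition (a) follows from Step 1. Finally, if $\phi(x)=x+d$, then $e_1(\mho(\lambda))=\sum_{i\neq j}a_i-d\,\delta_j(\lambda)$. For $j\geq2$ this takes the same value at $\varnothing$ and at $(1)$, so the grid is degenerate. This proves (b).
\end{proof}

\section{Characterization of spin $q$-Whittaker polynomials}\label{spin}

Throughout this section $\mho$ has type $0$, and all values $f_i(k)$, $b_r(k)$ are distinct. For a finite set $S\subset\Y^n$ closed under taking subpartitions, put $\G_S=\operatorname{span}\{G_\mu:\mu\in S\}$. We write $\G_\lambda$ when $S=\{\mu:\mu\subseteq\lambda\}$.

\subsection{The spaces $\G_S$}
The polynomial $G_\mu=\prod_r\prod_{k<\delta_r(\mu)}H_{b_r(k)}$ vanishes at the point $(b_r(\delta_r(\nu)))_{r}$ unless $\delta_r(\mu)\leq\delta_r(\nu)$ for all $r\geq1$. It is nonzero there when $\nu=\mu$. So the $G_\mu$ are linearly independent.

As a polynomial in $z$, $H_z$ has degree $n$ and constant leading coefficient. By Lagrange interpolation it is a linear combination of $1$ and the $n$ polynomials $H_{b_r(\delta_r(\mu))}$. Multiplying by $G_\mu$, we obtain
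\begin{equation}\label{raise}
H_z\G_\mu\subseteq\G_{\mu+1^n}\qquad\text{for every }z.
\end{equation}
Since $G_\mu=G_{\mu-\mu_n^n}\prod_{k<\mu_n}H_{b_n(k)}$, it follows that the spaces $\G_S$ do not depend on $b_n$.

\begin{lem}\label{spinLem}
The only element of $\G_S$ vanishing at all $\mho(\mu)$, $\mu\in S$, is zero. If $n\geq2$ and $\mho$ is $b$-perfect or strongly $b$-perfect, then so is every $\mho^s$.
\end{lem}
\begin{proof}
The case $n=1$ is ordinary interpolation. Let $n\geq2$ and $z=f_n(0)$, and put
$$
S_0=S\cap\Y^{n-1},\qquad S_1=\{\mu:\mu+1^n\in S\}.
$$
The substitution $x_n=z$ maps $\G_S$ into the space $\G_{S_0}$ in $n-1$ variables. This follows from the factorization of $G_\mu$ above and from \eqref{raise} in $n-1$ variables. The map is onto, because each $G_\mu$ with $\mu\in S_0$ goes to a nonzero multiple of its counterpart. Its kernel has dimension $|S_1|$ and contains $H_z\G_{S_1}$ by \eqref{raise}. So the kernel equals $H_z\G_{S_1}$.

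We prove the first claim by induction on $n+|S|$. An element vanishing at the nodes of $S$ lies in the kernel, so it equals $H_zF'$ with $F'\in\G_{S_1}$. Since $H_z$ is nonzero at the nodes of $\mho^1$, the polynomial $F'$ vanishes at $\mho^1(\mu)$ for $\mu\in S_1$. Hence $F'=0$.

In the same way $F_{\lambda+1^n}$ lies in the kernel, and the quotients $F_{\lambda+1^n}/H_z$ are the required polynomials for $\mho^1$.
\end{proof}

By the lemma, $\mho$ is strongly $b$-perfect if and only if
\begin{equation}\label{spinClosed}
\text{for every $\lambda$, some nonzero element of $\G_\lambda$ vanishes at all $\mho(\mu)$ with $\mu\not\supseteq\lambda$.}
\end{equation}
The coefficient of $G_\lambda$ in such an element is nonzero, by the lemma for $S=\{\mu:\mu\subsetneq\lambda\}$.

\subsection{The classification}

\begin{theo}\label{spinTheo}
\begin{enumerate}
\item If $n\geq3$ and $\mho$ is $b$-perfect, then $f_i(k)=\phi^k(f_i(0))$ for all $i$ and $b_1(k)=\phi^{-k}(b_1(0))$, for some invertible affine map $\phi$.
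\item Let $n\geq2$. Then $\mho$ is strongly $b$-perfect if and only if $f_i(k)=\phi^k(f_i(0))$ for all $i$ and $b_r(k)=\phi^{-k}(b_r(0))$ for all $r<n$, for some invertible affine map $\phi$.
\end{enumerate}
\end{theo}
\begin{proof}
Steps 1 and 2 apply both under the hypothesis of (1) and to strongly $b$-perfect grids with $n\geq2$.

\textbf{Step 1: restriction to the axes.} Fix $m\geq2$ and $s\geq0$. Let $g^1,\dots,g^n$ be the window $(s,m)$, and put $a_i=g^i_0$. Let $F$ be the polynomial $F_{(m)}$ of $\mho^s$, and set
$$
\Phi_\mu(x)=\prod_r\prod_{k<\delta_r(\mu)}(x-b_r(k)).
$$
This is a monic polynomial of degree $\mu_1$. Putting $x_i=x$ and $x_t=a_t$ for $t\neq i$ turns $F$ into
$$
\sum_{|\mu|\leq m}C_\mu\,\frac{\Phi_\mu(x)}{\Phi_\mu(a_i)},
$$
with constants $C_\mu$ independent of $i$. This polynomial has the $m$ roots $g^i_0,\dots,g^i_{m-1}$. For $i=1$ it is nonzero at $f_1(m)$. So $C_{(m)}\neq0$, and we normalize $C_{(m)}=1$.

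Only the partitions $(m)$, $(m-1)$ and $(m-1,1)$ contribute to the coefficient of $x^{m-1}$. Computing the sum of the roots, we find $S^{g^i}=\psi_m(a_i)$, where
\begin{equation}\label{psi}
\psi_m(x)=\sum_{k<m}b_1(k)-\bigl(x-b_1(m-1)\bigr)\left(C_{(m-1)}+C_{(m-1,1)}\frac{x-b_1(m-2)}{x-b_2(0)}\right).
\end{equation}
If $n\geq3$, the equations for $i=1,2$ determine both constants in \eqref{psi}. In the strongly $b$-perfect case $C_{(m-1,1)}=0$, and the equation for $i=1$ determines the other constant. The equations used do not involve $s$. Hence $\psi_m$ does not depend on $s$.

\textbf{Step 2: the sequences $f_i$ and $b_1$.} Put $\phi(x)=\psi_2(x)-x$. The equations for $i=n$ give $f_n(s+1)=\phi(f_n(s))$. They also give
\begin{equation}\label{sum}
\psi_m(x)=x+\phi(x)+\dots+\phi^{m-1}(x)
\end{equation}
at the infinitely many points $x=f_n(s)$. So \eqref{sum} is an identity of rational functions.

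Write $\phi(x)=qx+r+w/(x-p)$ with $p=b_2(0)$, and suppose $w\neq0$. A finite solution of $\phi(x)=p$, in the algebraic closure of $\Bbbk$, would be a pole of $\phi^2$ but not of $\phi$. By \eqref{sum} it would be a pole of $\psi_3$ other than $p$, which \eqref{psi} excludes. So there is no such solution. This means $q=0$ and $r=p$, and then $\phi$ is an involution, contrary to the injectivity of $f_n$. Thus $w=0$ and $\phi$ is affine. It is invertible, again by the injectivity of $f_n$.

The equations $S^{g^i}=\psi_m(a_i)$ for successive $m$ now give $f_i(k)=\phi^k(f_i(0))$. Next, \eqref{psi} shows that $\psi_m(b_1(m-1))=\sum_{k<m}b_1(k)$, and this also holds for $m=1$ with $\psi_1(x)=x$. Using $\psi_m(x)=x+\psi_{m-1}(\phi(x))$, we deduce
$$
\psi_{m-1}\bigl(\phi(b_1(m-1))\bigr)=\psi_{m-1}\bigl(b_1(m-2)\bigr).
$$
The affine map $\psi_{m-1}$ is not constant, since $\psi_{m-1}(\phi(x))-\psi_{m-1}(x)=\phi^{m-1}(x)-x$ is not identically zero. Hence $\phi(b_1(m-1))=b_1(m-2)$. This proves (1), and the necessity in (2) for $n=2$.

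\textbf{Step 3: the other sequences $b_r$.} Let $n\geq3$ and let $\mho$ be strongly $b$-perfect. Denote by $\mho'$ and $\G'$ the grid and the spaces in $n-1$ variables built from $f_2,\dots,f_n$ and $b_2,\dots,b_n$. For $\nu\in\Y^{n-1}$ put $\lambda=(\nu_1,\nu_1,\nu_2,\dots,\nu_{n-1})$ and
$$
F'=F_\lambda(b_1(0),x_2,\dots,x_n).
$$
This substitution kills $G_\mu$ if $\mu_1>\mu_2$. Otherwise it sends $G_\mu$ to a nonzero multiple of the polynomial indexed by $(\mu_2,\dots,\mu_n)$. As $G_\lambda$ occurs in $F_\lambda$, we get $0\neq F'\in\G'_\nu$.

If $\eta\not\supseteq\nu$, then $F_\lambda(x,\mho'(\eta))$ vanishes at every $x=f_1(k)$, and hence identically. So $F'(\mho'(\eta))=0$, and $\mho'$ satisfies \eqref{spinClosed}. By induction on $n$, the sequences $b_2,\dots,b_{n-1}$ have the stated form. The affine map is again $\phi$, since it is determined by $f_n$.

\textbf{Step 4: sufficiency in (2).} The spaces $\G_\lambda$ do not depend on $b_n$. After extending the field we may therefore assume $b_n(k)=\phi^{-k}(b_n(0))$, with $b_n(0)$ transcendental.

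For generic complex parameters, $\phi$ becomes $x\mapsto qx$ after a shift of the variables. The spin $q$-Whittaker polynomial indexed by $\lambda$ then satisfies (ii) and (iii) by \cite[Proposition 5.10]{Kor22}, and it lies in $\G_\lambda$ by the proof of \cite[Theorem 5.12]{Kor22}. So \eqref{spinClosed} holds generically. It is a condition on the minors of the matrix $(G_\mu(\mho(\nu)))$, and by specialization it holds for all values of the parameters.
\end{proof}

\end{document}
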